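\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\IF}{\mathit{IF}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pn}{\mathbb{P}_n}

\title{\bf Transferring Inference for Arbitrary Estimators from Simple to Covariate-Adaptive Randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Large-sample theory for an estimator is usually developed under simple randomization, and is then developed again for the adaptive designs that most clinical trials use. We prove a principle that replaces this second step. For any dependent sequence of $n$ observations, the Kullback--Leibler divergence of a random subsample of size $m$ from an independent sample is at most $6n/(n-m)$ times an explicit chi-square measure of imbalance. No stationarity, mixing or smoothness is assumed. Consequently, under stratified randomization, minimization, and every other sequential design with root-$n$ balance, a random subsample is contiguous to a simple randomized trial. Every estimator that is asymptotically linear under simple randomization then keeps its influence function when it is averaged over two random halves of the trial. Cross-fitted estimators and smooth functionals, including survival curves, need no modification. With finitely many strata, we give asymptotically exact confidence intervals that capture the precision gain of stratified randomization and require only the ability to compute the estimator. The divergence bound has the optimal order in the number of strata, and the splitting step cannot be removed in general.
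\end{abstract}

\section{Introduction}

The primary analysis of a clinical trial is expected to reflect the way in which participants were randomized. Few trials assign treatment by independent coin flips. Most use covariate-adaptive randomization, such as permuted blocks within strata, the biased coin of Efron (1971), or the minimization method of Pocock and Simon (1975). These procedures improve balance, but they make participants' data dependent. Results proved for independent observations therefore do not directly apply.

This difficulty has been addressed for one class of estimators at a time. Bugni et al.\ (2018) treated the difference in means and regression on stratum indicators. Wang et al.\ (2019) showed that smooth M-estimators and the Kaplan--Meier estimator have the same influence function under stratified and biased-coin randomization as under simple randomization. They gave a formula for the resulting variance reduction, and conjectured an extension to covariate-adjusted survival curves. Ye et al.\ (2022) obtained valid linear adjustment under minimization. Rafi (2023) and Bannick et al.\ (2025) treated augmented estimators that use machine learning. Recent work covers further estimators for time-to-event outcomes (Kim et al., 2026; Lou et al., 2026; Zhai and Hu, 2026). Each of these analyses uses the form of the estimator. In each, the influence function turns out to be the one already known from simple randomization.

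We ask whether this agreement holds for all estimators, including those whose theory is known only for independent data and those whose inner workings are unknown. As stated it does not, because an exactly balanced trial is asymptotically singular to a simple randomized trial. We show that the obstruction disappears once a fixed fraction of participants is left out at random. The remaining data are contiguous to a simple randomized trial, so every statement that holds with probability tending to one carries over. Choosing the subsample requires no knowledge of the design. Using both halves of a random split then recovers the precision of the whole trial.

The underlying result (Theorem~\ref{thm:main}) is a finite-sample inequality for arbitrary dependent sequences. Two lines of work are closest to it. Han and Niles-Weed (2024), extending finite de Finetti theorems such as that of Stam (1978), bound the chi-square divergence between randomly permuted \emph{independent} observations, or a subset of them, and an i.i.d.\ sample. De Bernardini et al.\ (2018) bound the total variation distance between the unordered sample of a \emph{Markov chain} and an i.i.d.\ sample, assuming H\"older transition densities that differ from one by less than one. We allow each observation to depend on the entire past, and we allow conditional densities that vanish or are discontinuous, as they do in a trial. Our proof uses the soft local times of Popov and Teixeira (2015), and borrows from de Bernardini et al.\ the idea of using independent observations to level them. The main new step shows that deleting observations at random is at least as effective as adding independent ones.

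Section~\ref{sec:ex} describes three motivating settings, and Section~\ref{sec:def} gives the notation and assumptions. The main results are in Section~\ref{sec:main}. Sections~\ref{sec:est} and~\ref{sec:tte} apply them to specific estimators. Section~\ref{sec:disc} discusses limitations. All proofs are in the Supplementary Material.

\section{Three settings that use adaptive randomization}\label{sec:ex}

\subsection{Minimization followed by a data-adaptive analysis}
A trial is balanced by minimization on several factors. Its analysis uses a learning algorithm whose convergence has been proved only for independent data. Existing theorems for such trials typically assume that the algorithm also converges under the design (e.g., Bannick et al., 2025, Assumption 2*). We derive this from the result for independent data.

\subsection{Assignment using continuous covariates or earlier outcomes}
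A trial balances features of continuous covariates (Ma et al., 2024), or lets assignment probabilities depend on earlier outcomes. The usual proofs condition on all strata and assignments, and then treat the records in a stratum and arm as an i.i.d.\ sample. That step is unavailable here, and we do not use it.

\subsection{Many sites that are absent from the analysis}
Randomization is stratified by site, but site is not in the analysis file, as happened in one of the trials analyzed by Wang et al.\ (2019). Our results cover this setting with any number of sites, however small.

\section{Definitions and assumptions}\label{sec:def}

\subsection{Data generating distributions}
For participant $i=1,\dots,n$, let $S_i$ denote the baseline variables used by the randomization procedure, and let $A_i\in\{0,1\}$ denote the study arm. Let $Z_i(a)$ collect everything that would be recorded under assignment to arm $a$. This may include baseline variables, outcomes, missingness indicators and censored event times. The analyst sees the record $O_i=(A_i,Z_i(A_i))$. We say that $S$ is \emph{recorded} if it is a function of $O$. All variables take values in standard Borel spaces.

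\medskip\noindent\textbf{Assumption 1.} The vectors $W_i=(S_i,Z_i(0),Z_i(1))$ are i.i.d.\ with distribution $P$.

\medskip
Fix a target allocation $\pi\in(0,1)$, and put $\pi_{(1)}=\pi$ and $\pi_{(0)}=1-\pi$. Let $P^*$ be the distribution of one record under simple randomization with probability $\pi$, and let $E^*$ be its expectation. A simple randomized trial of size $m$ has distribution $(P^*)^m$. We write $\Pn$ for the empirical distribution of $O_1,\dots,O_n$.

To accommodate a growing number of strata, $P$ may depend on $n$, provided that $P^*$ does not. The phrase \emph{finitely many strata} means that $P$ is fixed and that $S\in\{1,\dots,K\}$ with $p_s=P(S=s)>0$. In that case the imbalance in stratum $s$ is
\[
D_n(s)=\sum_{i=1}^n(A_i-\pi)I\{S_i=s\}.
\]

\subsection{Randomization procedures}
A design is \emph{sequential} if $A_i$ is determined by $S_i$, the data of earlier participants, and independent random numbers. Earlier outcomes may be used. Let $\F_{i-1}$ denote the history before participant $i$ arrives, and define
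\[
\pi_i(s)=\Pr(A_i=1\mid \F_{i-1},S_i=s),\qquad h_n(s)=n^{-1/2}\sum_{i=1}^n\{\pi_i(s)-\pi\}.
\]

\noindent\textbf{Assumption 2.} One of the following holds.
\begin{enumerate}
\item[(i)] The design is sequential and $\int h_n(s)^2\,dP(s)=O_p(1)$.
\item[(ii)] Given $(S_1,\dots,S_n)$, the assignments are independent of $(W_1,\dots,W_n)$. There is a constant $\kappa$ such that
\[
E\Big[\Big\{\sum_{i=1}^n(A_i-\pi)f(S_i)\Big\}^2\Big]\le\kappa\, nE[f(S)^2]\quad\text{for all } f\in L^2(P).
\]
For $a=0,1$, the distribution of $Z(a)$ given $S=s$ has a density $k_a(s,\cdot)$ with respect to the distribution $\mu_a$ of $Z(a)$, and $J_a=E\int k_a(S,z)^2d\mu_a(z)$ is bounded in $n$.
\end{enumerate}

Condition (i) places no restriction on what is recorded. Condition (ii) allows any number of strata and designs that are not sequential, but limits how much the records reveal about $S$. For example, $J_a\le C$ if $k_a\le C$, or if $Z(a)$ takes at most $C$ values.

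\begin{proposition}\label{prop:designs}
Suppose that Assumption 1 holds.
\begin{enumerate}
\item[(a)] For a sequential design with finitely many strata, Assumption 2(i) holds if and only if $D_n(s)=O_p(\sqrt n)$ for every $s$.
\item[(b)] For a sequential design with arbitrary $S$, Assumption 2(i) holds if
$|E\{\pi_j(s)-\pi\mid\F_{i-1}\}|\le r^{j-i}\Gamma_i$ for all $s$ and all $j\ge i$, where $r<1$ and $\sup_{n,i} E\Gamma_i<\infty$.
\item[(c)] The inequality in Assumption 2(ii) holds with $\kappa=1/2$ for permuted blocks and for the biased coin within any number of strata. It also holds with $\kappa=1/2$ for matched pairs formed from $S_1,\dots,S_n$ by any rule. For the biased coin and for pairs, $\pi=1/2$.
\end{enumerate}
\end{proposition}

The condition in (a) holds for permuted blocks and the biased coin. It also holds for minimization with the squared imbalance criterion (Hu et al., 2023). Part (b) covers designs whose assignment rule is driven by a geometrically ergodic Markov chain with an integrable drift function, provided the stationary mean of $\pi_i(s)$ is $\pi$.

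\subsection{Targets of inference and estimators}
An estimator is any sequence of maps $T_m$ from $m$ records to a normed space. It may use its own random numbers. We call it \emph{asymptotically linear under simple randomization}, with target $\theta$ and influence function $\IF$, if under $(P^*)^m$,
\begin{equation}\label{eq:al}
T_m=\theta+\frac1m\sum_{i=1}^m \IF(O_i)+o_p(m^{-1/2}).
\end{equation}
For real-valued estimators we also require $E^*\IF=0$ and $\widetilde V=E^*\IF^2<\infty$. We assume nothing else about $T_m$. Any working model may be misspecified, as long as (\ref{eq:al}) holds. Outer probability is used for quantities that are not measurable.

A \emph{random subsample of size $m$} is $(O_{\sigma(1)},\dots,O_{\sigma(m)})$, where $\sigma$ is a uniform random permutation independent of the trial. A \emph{random split} consists of this subsample, with $m=\lfloor n/2\rfloor$, together with $(O_{\sigma(m+1)},\dots,O_{\sigma(n)})$. If $T'$ and $T''$ are the estimates computed on the two halves, the \emph{split-half estimator} is
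\[
\overline T=\frac mn\,T'+\frac{n-m}{n}\,T''.
\]

\section{Main results}\label{sec:main}

The first theorem makes no use of the structure of a trial. Let $O_1,\dots,O_n$ be adapted to a filtration $\F_0\subset\dots\subset\F_n$ generated by standard Borel random elements, and let $P^*$ be any probability distribution. Suppose that the conditional distribution of $O_i$ given $\F_{i-1}$ has a density $q_i\in L^2(P^*)$ with respect to $P^*$. With $\|\cdot\|$ denoting the $L^2(P^*)$ norm, define
\[
\alpha_n=\frac1n\sum_{i=1}^n\|q_i\|^2,\qquad
\beta_n=\frac1n\Big\|\sum_{i=1}^n(q_i-1)\Big\|^2 .
\]
Thus $\alpha_n-1$ is the average chi-square divergence of the conditional distributions from $P^*$. The quantity $\beta_n$ is $n$ times the chi-square divergence of their average from $P^*$.

\begin{theorem}\label{thm:main}
Let $Q_m$ be the distribution of a random subsample of size $m<n$. Then
\begin{equation}\label{eq:kl}
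\KL\{Q_m\,\|\,(P^*)^m\}\le\frac{6n}{n-m}\,E(\alpha_n+\beta_n).
\end{equation}
Moreover, suppose that $\alpha_n+\beta_n=O_p(1)$ and $\limsup m/n<1$ as $n\to\infty$. Then $Q_m$ is contiguous to $(P^*)^m$; that is, $(P^*)^m(B_n)\to0$ implies $Q_m(B_n)\to0$.
\end{theorem}

The individual conditional distributions may be far from $P^*$. Only their average has to be close. The next theorem applies this to trials.

\begin{theorem}\label{thm:transfer}
Suppose that Assumptions 1 and 2 hold.
\begin{enumerate}
\item[(a)] If $\limsup m/n<1$, then a random subsample of size $m$ is contiguous to a simple randomized trial of size $m$. In particular, every $o_p$ or $O_p$ statement about a statistic under simple randomization holds for that statistic computed on the subsample.
\item[(b)] For every estimator satisfying (\ref{eq:al}),
\[
\overline T=\theta+\frac1n\sum_{i=1}^n\IF(O_i)+o_p(n^{-1/2}).
\]
\end{enumerate}
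For a sequential design with finitely many recorded strata, the conclusion of (a) holds if and only if $D_n(s)=O_p(\sqrt n)$ for every $s$.
\end{theorem}

The sum in (b) runs over all $n$ participants, so splitting loses no precision to first order. It also follows that the unmodified estimator $T_n$ has this expansion exactly when $T_n-\overline T=o_p(n^{-1/2})$.

We next turn to confidence intervals. Suppose that there are finitely many recorded strata and that $T_m$ is real-valued. Let $U(O)$ be the vector with entries $(A-\pi)I\{S=s\}$, $s=1,\dots,K$. Draw $B$ independent random splits. For split $b$, let $T_b',T_b''$ be the two estimates, let $\overline T_b$ be the split-half estimate, and let $U_b',U_b''$ be the two sample means of $U$. Put
\[
y_b=\tfrac{\sqrt n}{2}(T_b'-T_b''),\qquad x_b=\tfrac{\sqrt n}{2}(U_b'-U_b'').
\]
Let $\widehat\delta$ minimize $\sum_b|y_b-c^tx_b|$ over $c\in\mathbb R^K$. With $z_{3/4}$ denoting the upper quartile of the standard normal distribution, define
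\[
\widehat\theta=\operatorname*{median}_b\overline T_b-\widehat\delta^{\,t}\,\Pn U,\qquad
\widehat V=\Big\{\operatorname*{median}_b|y_b-\widehat\delta^{\,t}x_b|\big/z_{3/4}\Big\}^2 .
\]
Medians are used because (\ref{eq:al}) gives no control of moments.

\begin{theorem}\label{thm:inference}
Suppose that Assumption 1 holds, and that the design is sequential with finitely many recorded strata and $D_n(s)=O_p(\sqrt n)$ for every $s$. Let $B\to\infty$ at any rate. Then, for every real-valued estimator satisfying (\ref{eq:al}), $\sqrt n(\widehat\theta-\theta)\to N(0,V)$ in distribution and $\widehat V\to V$ in probability, where
\begin{equation}\label{eq:V}
V=\widetilde V-\frac{1}{\pi(1-\pi)}E^*\big[E^*\{(A-\pi)\IF(O)\mid S\}^2\big].
\end{equation}
If $D_n(s)=o_p(\sqrt n)$ for every $s$, then $\sqrt n(\overline T-\theta)$ has the same limit.
\end{theorem}

Expression (\ref{eq:V}) is the variance that Wang et al.\ (2019) derived for smooth M-estimators under stratified and biased-coin randomization. Theorem~\ref{thm:inference} attains it for every asymptotically linear estimator and every sequential design with root-$n$ balance. When $V>0$, Wald intervals based on $\widehat\theta$ and $\widehat V/n$ are asymptotically exact. Computing them requires neither the influence function nor the assignment rule. The correction $\widehat\delta^{\,t}\Pn U$ plays the role of the stratum calibration of Bannick et al.\ (2025).

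The following proposition shows that the restrictions above are needed.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item[(a)] There is an estimator that satisfies (\ref{eq:al}) but whose unmodified version is inconsistent under permuted blocks with finitely many strata.
\item[(b)] Let $n$ be even and $m=n/2$. Use blocks of size two within $K\le n/4$ equally likely recorded strata. Then
\[
K/300\le\KL\{Q_m\,\|\,(P^*)^m\}\le\frac{6n}{n-m}E(\alpha_n+\beta_n)\le72K.
\]
\item[(c)] For the design in (b), the conclusion of Theorem~\ref{thm:transfer}(a) fails whenever $K\to\infty$.
\end{enumerate}
\end{proposition}

We now outline the proof of Theorem~\ref{thm:main}. Put $d=n-m$. In the first step, a Hoeffding decomposition shows that deleting $d$ records brings the sample at least as close to an i.i.d.\ sample, in $L^2$, as inserting $d$ independent records from $P^*$. The inserted records are a device of the proof and are never needed by the analyst. In the second step, we select the actual records one at a time from $n+d$ i.i.d.\ records by means of soft local times. Given the selection, the $d$ records left over have a distribution that compensates for the imbalance. In the third step, we replace that distribution by $P^*$. The cost of the replacement is of order $n(\alpha_n+\beta_n)/d$ on the logarithmic scale.

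\section{Examples of estimators that need no modification}\label{sec:est}

Many estimators can be analyzed through quantities that each involve only part of the sample. For these, Theorem~\ref{thm:transfer}(a) applies without any change to the estimator.

\medskip\noindent\textbf{Example 1 (cross-fitted estimators).}
Let $\phi_\eta$ be a function of one record that depends on a nuisance parameter $\eta$. Let $\widehat\eta_m$ be any learning algorithm applied to $m$ records. Randomly partition the participants into a fixed number $J\ge2$ of folds $I_1,\dots,I_J$ whose sizes differ by at most one. Let $\widehat\eta^{(j)}$ be the result of applying the algorithm to the records outside $I_j$, listed in random order. The cross-fitted estimator (Chernozhukov et al., 2018) is
\[
\widehat\theta_{CF}=\frac1n\sum_{j=1}^J\sum_{i\in I_j}\phi_{\widehat\eta^{(j)}}(O_i).
\]

\begin{corollary}\label{cor:cf}
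Suppose that Assumptions 1 and 2 hold. Suppose that, under simple randomization,
\[
\|\phi_{\widehat\eta_m}-\phi_0\|=o_p(1),\qquad \int\phi_{\widehat\eta_m}dP^*-\theta=o_p(m^{-1/2}),
\]
for some $\phi_0\in L^2(P^*)$ with mean $\theta$. Then $\widehat\theta_{CF}=\Pn\phi_0+o_p(n^{-1/2})$ under the actual design.
\end{corollary}

All conditions on the algorithm refer to independent data. They are the usual conditions for doubly robust estimators with missing or censored outcomes.

\medskip\noindent\textbf{Example 2 (smooth functionals and M-estimators).}
Let $\mathcal C$ be a class of functions of one record, and let $\mathbb G_n=\sqrt n(\Pn-P^*)$.

\begin{corollary}\label{cor:donsker}
Suppose that Assumptions 1 and 2 hold. If $\mathcal C$ is $P^*$-Glivenko--Cantelli, then $\sup_{f\in\mathcal C}|(\Pn-P^*)f|=o_p(1)$. If $\mathcal C$ is $P^*$-Donsker, then $\mathbb G_n$ is asymptotically equicontinuous and asymptotically tight in $\ell^\infty(\mathcal C)$. In the latter case, let $\Phi$ be Hadamard differentiable at $P^*$ on a closed subspace of $\ell^\infty(\mathcal C)$ that contains $P^*$ and the empirical distributions. Then
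\[
\sqrt n\{\Phi(\Pn)-\Phi(P^*)\}=\Phi'(\mathbb G_n)+o_p(1).
\]
\end{corollary}

The standard proofs of consistency and asymptotic linearity of M-estimators (van der Vaart, 1998, Theorems 5.9 and 5.21) use the sampling scheme only through these properties. Their expansions therefore hold under Assumption 2.

\section{Estimators involving time-to-event outcomes}\label{sec:tte}

Let $Z(a)$ contain the baseline variables, the follow-up time and the event indicator. The target is a survival curve $\theta=\{\theta(t):t\in[0,\tau]\}$, or a contrast of two such curves. Let $T_m$ be any estimator that satisfies (\ref{eq:al}) in the supremum norm, and suppose that its influence functions $\{\IF_t:t\in[0,\tau]\}$ have mean zero and form a $P^*$-Donsker class. Define
\[
\delta_t(s)=E^*(\IF_t\mid A=1,S=s)-E^*(\IF_t\mid A=0,S=s)
\]
when $S$ is recorded.

\begin{corollary}\label{cor:surv}
Under Assumptions 1 and 2, $\sqrt n\{\overline T(t)-\theta(t)\}=\mathbb G_n\IF_t+o_p(1)$ uniformly in $t\in[0,\tau]$. Suppose also that the design is sequential with finitely many recorded strata and $D_n(s)=o_p(\sqrt n)$ for every $s$. Then $\sqrt n(\overline T-\theta)$ converges weakly to a tight, mean zero Gaussian process with covariance
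\[
E^*(\IF_t\,\IF_{t'})-\pi(1-\pi)\sum_{s=1}^Kp_s\,\delta_t(s)\,\delta_{t'}(s).
\]
Both statements hold for the unmodified estimator if it has the form $\Phi(\Pn)$ in Corollary~\ref{cor:donsker}.
\end{corollary}

The last sentence applies to the Kaplan--Meier estimator whenever the probability of being at risk at $\tau$ is positive (van der Vaart, 1998, Section 20.3). Wang et al.\ (2019) conjectured that their result for that estimator extends to covariate-adjusted curves, such as those of Lu and Tsiatis (2011) and Zhang (2015). Corollary~\ref{cor:surv} gives this extension for the split-half version of every curve that has the stated expansion under simple randomization. We have not checked the Hadamard differentiability that would give it for the unmodified versions of those two estimators.

\section{Discussion}\label{sec:disc}

Our results separate two tasks that have usually been carried out together. An estimator can be studied under simple randomization alone, and a design can be studied through its imbalance alone. Theorem~\ref{thm:transfer} then combines any such estimator with any such design.

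There are three limitations. First, the theory is of first order. A bias of order $1/n$ is doubled by split-half averaging, and we have not studied performance in small trials. Second, Theorem~\ref{thm:inference} requires finitely many recorded strata. With continuous or unrecorded design variables, the influence function is unchanged, but the variance of its sum depends on the design and must be found separately. Third, the transfer principle does not cover a growing number of \emph{recorded} strata, and Proposition~\ref{prop:sharp}(c) shows that it cannot. Inequality (\ref{eq:kl}) remains useful there. By data processing,
\[
Q_m(B)\le\frac{\KL\{Q_m\,\|\,(P^*)^m\}+\log 2}{\log\{1/(P^*)^m(B)\}} .
\]
For the design in Proposition~\ref{prop:sharp}(b), a guarantee therefore still transfers if its failure probability under simple randomization is $e^{-c_nK}$ with $c_n\to\infty$.

\section*{References}
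{\small
\begin{description}\setlength{\itemsep}{0pt}
\item Bannick, M. S., Shao, J., Liu, J., Du, Y., Yi, Y. and Ye, T. (2025). A general form of covariate adjustment in clinical trials under covariate-adaptive randomization. \emph{Biometrika}. arXiv:2306.10213.
\item Bugni, F. A., Canay, I. A. and Shaikh, A. M. (2018). Inference under covariate-adaptive randomization. \emph{J. Amer. Statist. Assoc.} 113, 1784--1796.
\item Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econom. J.} 21, C1--C68.
\item de Bernardini, D. F., Gallesco, C. and Popov, S. (2018). On uniform closeness of local times of Markov chains and i.i.d.\ sequences. \emph{Stochastic Process. Appl.} 128. arXiv:1610.02532.
\item Efron, B. (1971). Forcing a sequential experiment to be balanced. \emph{Biometrika} 58, 403--417.
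\item H\'ajek, J. (1960). Limiting distributions in simple random sampling from a finite population. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5, 361--374.
\item Hall, P. and Heyde, C. C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.
\item Han, Y. and Niles-Weed, J. (2024). Approximate independence of permutation mixtures. arXiv:2408.09341.
\item Hu, F., Ye, X. and Zhang, L.-X. (2023). Multi-arm covariate-adaptive randomization. \emph{Sci. China Math.} 66, 163--190.
\item Kallenberg, O. (2002). \emph{Foundations of Modern Probability}, 2nd ed. Springer.
\item Kim, R. C., Gilbert, B., Zabih, R., Santacatterina, M. and D\'iaz, I. (2026). Data-adaptive and model-robust covariate adjustment for time-to-event outcomes in stratified randomized trials. arXiv:2604.28047.
\item Lou, Z., Shao, J., Qian, Y., Wang, T., Yi, Y., Du, Y. and Ye, T. (2026). Shape-preserving covariate adjustment via empirical likelihood in randomized experiment. arXiv:2608.19423.
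\item Lu, X. and Tsiatis, A. A. (2011). Semiparametric estimation of treatment effect with time-lagged response in the presence of informative censoring. \emph{Lifetime Data Anal.} 17, 566--593.
\item Ma, W., Li, P., Zhang, L.-X. and Hu, F. (2024). A new and unified family of covariate adaptive randomization procedures and their properties. \emph{J. Amer. Statist. Assoc.} 119, 151--162.
\item Pocock, S. J. and Simon, R. (1975). Sequential treatment assignment with balancing for prognostic factors in the controlled clinical trial. \emph{Biometrics} 31, 103--115.
\item Pollard, D. (1991). Asymptotics for least absolute deviation regression estimators. \emph{Econometric Theory} 7, 186--199.
\item Popov, S. and Teixeira, A. (2015). Soft local times and decoupling of random interlacements. \emph{J. Eur. Math. Soc.} 17, 2545--2593.
\item Rafi, A. (2023). Efficient semiparametric estimation of average treatment effects under covariate adaptive randomization. arXiv:2305.08340.
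\item Stam, A. J. (1978). Distance between sampling with and without replacement. \emph{Statist. Neerlandica} 32, 81--91.
\item van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\item van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\item Wang, B., Susukida, R., Mojtabai, R., Amin-Esmaeili, M. and Rosenblum, M. (2019). Model-robust inference for clinical trials that improve precision by stratified randomization and covariate adjustment. arXiv:1910.13954.
\item Ye, T., Yi, Y. and Shao, J. (2022). Inference on the average treatment effect under minimization and other covariate-adaptive randomization methods. \emph{Biometrika} 109, 33--47.
\item Zhai, G. and Hu, F. (2026). Strong simultaneous inference for restricted mean survival time processes in multi-arm trials under covariate-adaptive randomization. arXiv:2610.27466.
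\item Zhang, M. (2015). Robust methods to improve efficiency and reduce bias in estimating survival curves in randomized clinical trials. \emph{Lifetime Data Anal.} 21, 119--137.
\end{description}}

\appendix
\section*{Supplementary Material}

Section~\ref{app:1} proves Theorem~\ref{thm:main}. Section~\ref{app:2} proves Proposition~\ref{prop:designs} and Theorem~\ref{thm:transfer}. Sections~\ref{app:3}, \ref{app:4} and~\ref{app:5} prove Theorem~\ref{thm:inference}, the corollaries, and Proposition~\ref{prop:sharp}, respectively.

\section{Proof of Theorem 1}\label{app:1}

We first give three lemmas and then combine them. Throughout, $d=n-m$ and $N=n+d$. The symbol $\|\cdot\|$ denotes the $L^2$ norm with respect to the appropriate power of $P^*$.

\begin{lemma}[Deletion and insertion]\label{lem:del}
Let $f\in L^1\{(P^*)^n\}$ be symmetric. Let $f^-$ be the function of $m$ arguments obtained by integrating out the last $d$ arguments of $f$. Let $f^+$ be the average of $f(o_{\sigma(1)},\dots,o_{\sigma(n)})$ over all permutations $\sigma$ of $\{1,\dots,N\}$. Then $\|f^-\|\le\|f^+\|$.
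\end{lemma}

\begin{proof}
Assume that $\|f^+\|<\infty$. The Hoeffding decomposition, which is valid in $L^1$, gives
$f=\sum_{I\subset\{1,\dots,n\}}c_{|I|}(o_I)$. Here $c_k$ is symmetric and integrates to zero in each argument. Hence
\[
f^-=\sum_{I\subset\{1,\dots,m\}}c_{|I|}(o_I),\qquad
f^+=\sum_{k=0}^n\frac{\binom nk}{\binom Nk}\sum_{\substack{I\subset\{1,\dots,N\}\\|I|=k}}c_k(o_I).
\]
Each Hoeffding component of $f^+$ is a finite linear combination of conditional expectations of $f^+$. Thus every $c_k$ is in $L^2$, and orthogonality gives
\[
\|f^-\|^2=\sum_{k=0}^m\binom mk\|c_k\|^2,\qquad
\|f^+\|^2=\sum_{k=0}^n\frac{\binom nk^2}{\binom Nk}\|c_k\|^2 .
\]
For $0\le j<m$ we have $(m-j)(N-j)=(n-j)^2-d^2\le(n-j)^2$. Taking the product over $j<k$ shows that $\binom mk\binom Nk\le\binom nk^2$ for $k\le m$.
\end{proof}

Let $\xi_1,\dots,\xi_n$ be i.i.d.\ standard exponential variables, and let $O'_1,\dots,O'_d$ be i.i.d.\ with distribution $P^*$. Take the two collections independent of each other and of $\F_n$. The soft local times are
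\[
\Lambda_i(o)=\sum_{l=1}^i\xi_l\,q_l(o),\qquad \Lambda_0=0 .
\]
Put $\zeta=\sum_{i=1}^n\xi_i=\int\Lambda_n\,dP^*$.

\begin{lemma}[Embedding]\label{lem:emb}
Let $g$ be a probability density on $(0,\infty)$, let $G(x)=\int_x^\infty g$, and define
\[
w=\frac{N!}{d!}\,e^{\zeta}\prod_{i=1}^ng\{\Lambda_i(O_i)\}\prod_{j=1}^dG\{\Lambda_n(O'_j)\}.
\]
For every symmetric measurable function $\varphi\ge0$ of $N$ arguments,
\[
E\{w\,\varphi(O_1,\dots,O_n,O'_1,\dots,O'_d)\}\le\int\varphi\,d(P^*)^N .
\]
\end{lemma}

\begin{proof}
We first remove any randomness in $q_i$ that does not come from the records. A draw from a kernel on a standard Borel space can be written as a function of its argument and an independent uniform variable (Kallenberg, 2002, Lemma 3.22). So we may generate the initial history from a uniform variable $\omega_0$. At step $i$, we draw $O_i$ from $q_i$, and generate the rest of the new history from the old history, $O_i$ and a new uniform variable $\omega_i$. Condition on $(\omega_0,\dots,\omega_n)$. Then $q_i$ is a fixed function of $O_1,\dots,O_{i-1}$, and it is the conditional density of $O_i$. It suffices to prove the lemma in this case.

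The factor $e^\zeta$ cancels the density of the $\xi_i$. The expectation therefore equals $(N!/d!)\int\varphi\,k\,d(P^*)^N$, where
\[
k(o_1,\dots,o_N)=\int_{(0,\infty)^n}\prod_{i=1}^nq_i(o_i)\,g\{\Lambda_i(o_i)\}\prod_{j=n+1}^NG\{\Lambda_n(o_j)\}\,d\xi .
\]
There are $N!/d!$ ordered $n$-tuples of distinct indices in $\{1,\dots,N\}$. For each tuple, evaluate $k$ with those arguments placed first, in that order. Since $\varphi$ is symmetric, it suffices to show that these values sum to at most one for each fixed $(o_1,\dots,o_N)$.

Give the points $o_j$ independent heights $Y_j$ with density $g$, and run the following procedure. At stage $i$, compute $q_i$ from the points captured so far, in their order of capture. Increase $x$ from zero until $\Lambda_{i-1}(o_j)+xq_i(o_j)=Y_j$ for some point $j$ that has not been captured. Capture that point, and put $\Lambda_i=\Lambda_{i-1}+xq_i$. If there is a tie, or if no point is reached, the procedure fails. We claim that it captures $1,\dots,n$, in that order, with probability at least $k(o_1,\dots,o_N)$.

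We may assume that $q_i(o_i)>0$ for all $i\le n$, since otherwise $k=0$. The map $\xi\mapsto(\Lambda_i(o_i))_{i\le n}$ is then linear and triangular, with Jacobian $\prod_iq_i(o_i)$. By a change of variables, $k(o_1,\dots,o_N)$ is the probability that, for some $\xi\in(0,\infty)^n$,
\[
Y_i=\Lambda_i(o_i)\ \text{ for } i\le n,\qquad Y_j>\Lambda_n(o_j)\ \text{ for } j>n .
\]
On this event, $Y_j>\Lambda_i(o_j)$ whenever $j>i$. For $j>n$ this holds because $\Lambda_n\ge\Lambda_i$. For $i<j\le n$ it holds because $Y_j\ge\Lambda_i(o_j)+\xi_jq_j(o_j)$. By induction, stage $i$ captures point $i$ at $x=\xi_i$, which proves the claim.

The same argument applies to every ordered tuple. Different orders of capture are disjoint events, so their probabilities sum to at most one.
\end{proof}

Write $u(x)=(x-n)/d$ and $u_+=\max(u,0)$. Define
\[
R=\frac{\|\Lambda_n-n\|^2}{d},\qquad
L=\sum_{i=1}^n\log\big[1+u_+\{\Lambda_i(O_i)\}\big],\qquad H=R+2L .
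\]

\begin{lemma}\label{lem:mg}
We have $E(R\mid\F_n)=(n/d)(\alpha_n+\beta_n)$ and $E\,e^{L-R/2}\le1$.
\end{lemma}

\begin{proof}
Write $\Lambda_n-n=\sum_i(q_i-1)+\sum_i(\xi_i-1)q_i$. The first claim follows because the variables $\xi_i-1$ have mean zero and variance one, and are independent of each other and of $\F_n$.

The second claim uses the usual likelihood ratio martingale for a point process. Put $M_i=\|(\Lambda_i-n)_+\|^2/(2d)$. Condition on $\F_{i-1}$ and $\xi_1,\dots,\xi_{i-1}$, and define
\[
a(x)=\int q_i\,\{1+u_+(\Lambda_{i-1}+xq_i)\}\,dP^*\ \ge1 .
\]
Differentiating $\|(\Lambda_{i-1}+xq_i-n)_+\|^2/(2d)$ in $x$ shows that $M_i-M_{i-1}=\int_0^{\xi_i}\{a(x)-1\}dx$. The variables $O_i$ and $\xi_i$ are conditionally independent. Hence the conditional expectation of $[1+u_+\{\Lambda_i(O_i)\}]\,e^{-(M_i-M_{i-1})}$ is
\[
\int_0^\infty a(x)\exp\Big\{-\int_0^xa(y)\,dy\Big\}dx=1 .
\]
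Iterating gives $E\,e^{L-M_n}=1$. Finally, $M_n\le R/2$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Let $\mathcal E$ be any event determined by $\F_n$ and $\xi_1,\dots,\xi_n$. The joint distribution of the records is absolutely continuous with respect to $(P^*)^n$. Let $f_{\mathcal E}$ be the density of the measure
$B\mapsto\Pr\{\mathcal E,\ (O_{\sigma(1)},\dots,O_{\sigma(n)})\in B\}$, where $\sigma$ is the random permutation. This density is symmetric, and $f_{\mathcal E}^-$ is the corresponding density for the random subsample. We first show that
\begin{equation}\label{eq:key}
\|f_{\mathcal E}^-\|^2\le E(I_{\mathcal E}\,e^H).
\end{equation}

In Lemma~\ref{lem:emb}, take
\[
G(x)=\frac dN\times\begin{cases}1-u(x),&0\le x\le n,\\ \{1+u(x)\}^{-1},&x\ge n.\end{cases}
\]
This is a survival function, with density $g(x)=N^{-1}\{1+u_+(x)\}^{-2}$. Hence
\[
\prod_{i=1}^ng\{\Lambda_i(O_i)\}=N^{-n}e^{-2L}.
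\]
We also have $1/G\le(N/d)(1+u+u^2)$ everywhere. For $u\le0$, this follows from $(1-u)^{-1}=1+u+u^2/(1-u)$. Since $d\int u(\Lambda_n)dP^*=\zeta-n$ and $d\int u(\Lambda_n)^2dP^*=R$, the inequality $1+x\le e^x$ gives
\[
\Big\{\int\frac{dP^*}{G(\Lambda_n)}\Big\}^d\le\Big(\frac Nd\Big)^de^{\zeta-n+R}.
\]
Integrating over $O'_1,\dots,O'_d$, we obtain
\[
E(w^{-1}\mid\F_n,\xi_1,\dots,\xi_n)\le\frac{d!}{N!}\,N^ne^{-\zeta+2L}\Big(\frac Nd\Big)^de^{\zeta-n+R}
=\frac{d!\,e^d/d^d}{N!\,e^N/N^N}\,e^H\le e^H .
\]
The last step holds because $j!\,e^j/j^j$ increases with $j$.

For symmetric $\varphi\ge0$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:emb} now give
\[
\int f_{\mathcal E}^+\varphi\,d(P^*)^N=E\{I_{\mathcal E}\,\varphi(O,O')\}
\le\{E(w\varphi^2)\}^{1/2}\{E(I_{\mathcal E}w^{-1})\}^{1/2}
\le\|\varphi\|\,\{E(I_{\mathcal E}e^H)\}^{1/2}.
\]
Take $\varphi=\min(f_{\mathcal E}^+,c)$ and let $c\to\infty$. This shows that $\|f_{\mathcal E}^+\|^2\le E(I_{\mathcal E}e^H)$, and Lemma~\ref{lem:del} gives (\ref{eq:key}).

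We next prove contiguity. Apply (\ref{eq:key}) with $\mathcal E=\{H\le x\}$. By the Cauchy--Schwarz inequality, for every measurable set $B$,
\[
Q_m(B)\le\Pr(H>x)+e^{x/2}\{(P^*)^m(B)\}^{1/2}.
\]
Suppose that $\alpha_n+\beta_n=O_p(1)$ and that $n/d$ is bounded. Lemma~\ref{lem:mg} and the conditional Markov inequality give $R=O_p(1)$. The same lemma gives $\Pr(L-R/2>x)\le e^{-x}$. Hence $H=O_p(1)$. Letting first $n\to\infty$ and then $x\to\infty$ proves contiguity.

Finally we prove (\ref{eq:kl}), assuming that $ER<\infty$. Lemma~\ref{lem:mg} and Jensen's inequality give $EL\le ER/2$, so that $EH\le2ER$. For $j\ge1$, let $\mathcal E_j=\{j-1\le H<j\}$ and $r_j=\Pr(\mathcal E_j)$. Let $\nu_j$ be the conditional distribution of the subsample given $\mathcal E_j$. By Jensen's inequality and (\ref{eq:key}),
\[
\KL\{\nu_j\,\|\,(P^*)^m\}\le\log\big(\|f^-_{\mathcal E_j}\|^2/r_j^2\big)\le j+\log(1/r_j).
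\]
Comparing $(r_j)$ with the distribution $(2^{-j})$ gives $\sum_jr_j\log(1/r_j)\le(\log2)\sum_jjr_j$. Also, $\sum_jjr_j\le1+EH$. By convexity of the divergence,
\[
\KL\{Q_m\,\|\,(P^*)^m\}\le(1+\log2)(1+2ER).
\]
Since $\alpha_n\ge1$, we have $ER\ge1$. The right side is therefore at most $3(1+\log2)ER\le6ER$, and Lemma~\ref{lem:mg} completes the proof.
\end{proof}

\section{Proofs of Proposition 1 and Theorem 2}\label{app:2}

\begin{proof}[Proof of Proposition 1]
(a) The conditional mean of $(A_i-\pi)I\{S_i=s\}$ given $\F_{i-1}$ is $p_s\{\pi_i(s)-\pi\}$. Hence
\begin{equation}\label{eq:doob}
D_n(s)=\sqrt n\,p_sh_n(s)+M_n(s),
\end{equation}
where $M_n(s)$ is a martingale with $EM_n(s)^2\le np_s\max(\pi,1-\pi)^2$. The claim follows.

(b) The function $\pi_i$ is $\F_{i-1}$-measurable and $|\pi_i-\pi|\le1$. For $j\ge i$, it follows that
$|E\int(\pi_i-\pi)(\pi_j-\pi)dP|\le r^{j-i}E\Gamma_i$. Summing over $i$ and $j$ gives $E\int h_n^2dP\le2\sup_iE\Gamma_i/(1-r)$.

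(c) Condition on $S_1,\dots,S_n$. For permuted blocks and the biased coin, the stratum imbalances are independent and have mean zero. A stratum of size $k$ has imbalance variance at most $k/4$. For blocks, this holds because assignments within a block are negatively correlated. For the biased coin, it holds because the product of the current imbalance and its next increment has nonpositive mean. For pairs, the conditional variance of the sum is $\sum_{\{i,j\}}\{f(S_i)-f(S_j)\}^2/4\le\sum_if(S_i)^2/2$, where the first sum is over pairs.
\end{proof}

\begin{proof}[Proof of Theorem 2]
We check that $\alpha_n+\beta_n=O_p(1)$.

Under Assumption 2(i), use the filtration of the sequential design. Treating $\pi_i$ as a fixed function, the conditional density of $O_i$ is
\[
q_i(1,z)=\frac{E\{\pi_i(S)\mid Z(1)=z\}}{\pi},\qquad
q_i(0,z)=\frac{E\{1-\pi_i(S)\mid Z(0)=z\}}{1-\pi}.
\]
Each $q_i$ is a density bounded by $1/\min(\pi,1-\pi)$. Conditional expectation is a contraction in $L^2$. Therefore
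\begin{equation}\label{eq:ab}
\alpha_n\le\frac1{\min(\pi,1-\pi)},\qquad\beta_n\le\frac{1}{\pi(1-\pi)}\int h_n^2\,dP .
\end{equation}

Under Assumption 2(ii), let $\F_i$ be generated by all the $S_j$, all the $A_j$, and $O_1,\dots,O_i$. Then $q_i(a,z)=I\{A_i=a\}k_a(S_i,z)/\pi_{(a)}$, so that $E\alpha_n\le\sum_aJ_a/\pi_{(a)}$. Moreover,
\[
\sum_{i=1}^n\{q_i(a,z)-1\}=\frac1{\pi_{(a)}}\sum_{i=1}^n\big(I\{A_i=a\}-\pi_{(a)}\big)k_a(S_i,z)+\sum_{i=1}^n\{k_a(S_i,z)-1\}.
\]
For $\mu_a$-almost every $z$, the last sum has i.i.d.\ terms with mean zero. The second moment of the right side is thus at most $2n(\kappa/\pi_{(a)}^2+1)E\{k_a(S,z)^2\}$. Integrating with respect to $P^*$ gives $E\beta_n\le2\sum_a(\kappa/\pi_{(a)}+\pi_{(a)})J_a$.

In both cases, Theorem~\ref{thm:main} gives contiguity. Contiguity extends to outer probabilities by taking measurable covers, and it is preserved when independent random numbers are appended. It transfers $o_p$ statements directly. It also transfers $O_p$ statements, because $X_n=O_p(1)$ if and only if $X_n/c_n=o_p(1)$ for every $c_n\to\infty$. This proves (a).

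Each half of a random split is a random subsample. By (a), expansion (\ref{eq:al}) holds for both $T'$ and $T''$. Taking their weighted average proves (b).

For the last statement, sufficiency follows from Proposition~\ref{prop:designs}(a). Conversely, the imbalance in stratum $s$ is $O_p(\sqrt n)$ under simple randomization. If (a) holds, the same is true of each half, and hence of their sum $D_n(s)$.
\end{proof}

\section{Proof of Theorem 3}\label{app:3}

\begin{proof}
Define $\delta(s)=E^*(\IF\mid A=1,S=s)-E^*(\IF\mid A=0,S=s)$ and $\rho=\IF-\delta^tU$. Under $P^*$, the vector $U$ has mean zero and covariance $\pi(1-\pi)\,\mathrm{diag}(p_s)$. Also, $E^*\{(A-\pi)\IF\mid S=s\}=\pi(1-\pi)\delta(s)$. It follows that $\rho$ is uncorrelated with $U$ and that $E^*\rho^2=V$.

We first show that
\begin{equation}\label{eq:clt}
n^{-1/2}\sum_{i=1}^n\rho(O_i)\to N(0,V)\quad\text{in distribution.}
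\end{equation}
By the choice of $\delta$, the mean $E^*(\rho\mid A=a,S=s)$ does not depend on $a$. Given $\F_{i-1}$, $A_i=a$ and $S_i=s$, the record $O_i$ has the same conditional distribution as under $P^*$. Hence $E\{\rho(O_i)\mid\F_{i-1}\}=E^*\rho=0$. With $v_a(s)=E^*(\rho^2\mid A=a,S=s)$, the average conditional variance is
\[
\frac1n\sum_{i=1}^n\sum_{s=1}^Kp_s\big[\pi_i(s)v_1(s)+\{1-\pi_i(s)\}v_0(s)\big].
\]
This tends to $V$ in probability, because $h_n(s)=O_p(1)$. The conditional Lindeberg condition holds because the $q_i$ are uniformly bounded. The martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1) gives (\ref{eq:clt}). Together with Theorem~\ref{thm:transfer}(b), this proves the last sentence of the theorem.

We next find the limiting distribution of $(y_b,x_b)$. Let $\Sigma$ be the covariance matrix of $(\IF,U)$ under $P^*$. Apply Theorem~\ref{thm:transfer}(a) to the two halves of a split. This shows that the empirical covariance of $(\IF,U)$ over all $n$ records tends to $\Sigma$ in probability, and that $\max_i|\IF(O_i)|=o_p(\sqrt n)$. Let $y_b^0$ be $\sqrt n/2$ times the difference between the means of $\IF$ in the two halves of split $b$.

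We use the central limit theorem for sampling without replacement (H\'ajek, 1960). It states that the standardized difference of the two means is asymptotically normal if the population variance has a positive limit and the largest squared deviation is $o(n)$. Apply it to linear combinations, along subsequences on which the preceding limits hold almost surely; combinations with limiting variance zero are handled by Chebyshev's inequality. The conditional distribution of $(y_1^0,x_1)$ given the trial therefore converges weakly to $N(0,\Sigma)$, in probability. Theorem~\ref{thm:transfer}(a) also gives $y_1-y_1^0=o_p(1)$, so the same holds for $(y_1,x_1)$.

Given the trial, the pairs $(y_b,x_b)$ are i.i.d. By Chebyshev's inequality, their empirical distribution converges weakly to $N(0,\Sigma)$, in probability. Let $(y,x)$ have this limiting distribution. For fixed $c$, the function $|y-c^tx|-|y|$ is continuous and is bounded in absolute value by $|c|\,|x|$. Since $U$ is bounded, the conditional second moment of $x_1$ is bounded by a constant. Hence
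\[
\frac1B\sum_{b=1}^B\big(|y_b-c^tx_b|-|y_b|\big)\to E\big(|y-c^tx|-|y|\big)\quad\text{in probability.}
\]
The variable $y-c^tx$ is centered normal with variance $V+\pi(1-\pi)\sum_sp_s\{c_s-\delta(s)\}^2$. The limit is thus uniquely minimized at $c=\delta$. Pointwise convergence in probability of convex functions is uniform on compact sets (Pollard, 1991), so $\widehat\delta\to\delta$ in probability. The empirical distribution of $y_b-\widehat\delta^{\,t}x_b$ then converges to $N(0,V)$, which gives $\widehat V\to V$.

Finally, the remainders $\sqrt n(\overline T_b-\theta-\Pn\IF)$ are identically distributed in $b$, and are $o_p(1)$ by Theorem~\ref{thm:transfer}(b). The fraction of them that exceed any fixed $\varepsilon>0$ in absolute value has expectation tending to zero. Their median is therefore $o_p(1)$. Since $\Pn U=O_p(n^{-1/2})$, we obtain $\widehat\theta-\theta=\Pn\rho+o_p(n^{-1/2})$, and (\ref{eq:clt}) completes the proof.
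\end{proof}

\section{Proofs of Corollaries 1--3}\label{app:4}

\begin{proof}[Proof of Corollary 1]
Split fold $I_j$ at random into two parts of nearly equal size, and let $I$ be either part. List first the records outside $I_j$ and then those in $I$, each in random order. The result is a random subsample of size $\{1-1/(2J)\}n+O(1)$. The statistic
\[
n^{-1/2}\sum_{i\in I}\{\phi_{\widehat\eta^{(j)}}(O_i)-\phi_0(O_i)\}
\]
depends only on this subsample. Under simple randomization, its conditional mean and variance given the training records are $o_p(1)$, so the statistic is $o_p(1)$. By Theorem~\ref{thm:transfer}(a), it is $o_p(1)$ under the actual design. Summing over the $2J$ parts proves the result.
\end{proof}

\begin{proof}[Proof of Corollary 2]
Let $\mathbb G'$ and $\mathbb G''$ be the empirical processes of the two halves of a random split. Then
\[
\mathbb G_n=(m/n)^{1/2}\,\mathbb G'+(1-m/n)^{1/2}\,\mathbb G''.
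\]
The Glivenko--Cantelli statement transfers to each half by Theorem~\ref{thm:transfer}(a), and hence holds for $\Pn$.

If $\mathcal C$ is Donsker, it is totally bounded in the standard deviation semimetric. Under simple randomization, the modulus of continuity of the empirical process at any $\varepsilon_n\to0$ is $o_p(1)$, and each coordinate is $O_p(1)$. Both statements transfer to $\mathbb G'$ and $\mathbb G''$, and so hold for $\mathbb G_n$. This gives asymptotic equicontinuity and asymptotic tightness (van der Vaart and Wellner, 1996, Theorem 1.5.7).

By Prohorov's theorem, every subsequence of $\mathbb G_n$ has a further subsequence with a tight weak limit. Along that subsequence, the functional delta method (van der Vaart and Wellner, 1996, Theorem 3.9.4) shows that $\sqrt n\{\Phi(\Pn)-\Phi(P^*)\}-\Phi'(\mathbb G_n)$ tends to zero in outer probability. It therefore does so along the whole sequence.
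\end{proof}

\begin{proof}[Proof of Corollary 3]
The uniform expansion is Theorem~\ref{thm:transfer}(b) with the supremum norm. For an unmodified estimator of the form $\Phi(\Pn)$, it follows from Corollary~\ref{cor:donsker}. That corollary also shows that $t\mapsto\mathbb G_n\IF_t$ is asymptotically tight. If $D_n(s)=o_p(\sqrt n)$ for every $s$, then $\mathbb G_n\IF_t=\mathbb G_n\rho_t+o_p(1)$ for each $t$, where $\rho_t=\IF_t-\delta_t^{\,t}U$ and the superscript denotes transpose. Applying (\ref{eq:clt}) to linear combinations gives normal finite-dimensional limits with covariance $E^*(\rho_t\rho_{t'})$. This equals the stated expression.
\end{proof}

\section{Proof of Proposition 2}\label{app:5}

\begin{proof}
(a) Add $I\{|\sum_{i=1}^m(A_i-\pi)|\le m^{1/4}\}$ to any real-valued sample mean with finite variance. Under simple randomization, the indicator is zero with probability tending to one. Under permuted blocks, it equals one for all large $n$, while the sample mean remains consistent.

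(b) Here $\pi=1/2$, $p_s=1/K$ and $|D_n(s)|\le1/2$. By (\ref{eq:doob}),
\[
E\int h_n^2\,dP\le\sum_{s=1}^K\frac{2(1/4+np_s/4)}{np_s}=\frac{K^2}{2n}+\frac K2\le K .
\]
Thus (\ref{eq:ab}) gives $E(\alpha_n+\beta_n)\le2+4K\le6K$, which proves the upper bound.

For the lower bound, put $\epsilon_i=2A_i-1$ and $\mu=m/K\ge2$. The stratum labels of the subsample have the same distribution under $Q_m$ and $(P^*)^m$, and we condition on them. Let $k_s$ be the number of sampled participants in stratum $s$, and let $X_s$ be the sum of their $\epsilon_i$. Under simple randomization the $X_s$ are conditionally independent. The divergence is therefore at least the expected sum, over $s$, of the conditional divergences of the individual $X_s$.

Fix $s$ with $k=k_s\ge2$, and let $n_s$ be the size of the stratum in the whole trial. The signs in the whole stratum sum to $0$ or $\pm1$. Given $n_s$, two distinct sampled members thus have $E(\epsilon_i\epsilon_j)\le-1/n_s$. The conditional mean of $n_s$ is $k+\mu$, so Jensen's inequality gives
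\[
E(X_s^2/k)\le1-\gamma,\qquad \gamma=\frac{k-1}{k+\mu}.
\]
Under simple randomization, $X_s^2/k$ has mean one and second moment at most three. For $\lambda\ge0$, it follows that $\log E^*e^{-\lambda X_s^2/k}\le-\lambda+3\lambda^2/2$. Use the variational formula for the divergence with the test function $-\lambda X_s^2/k$ and $\lambda=\gamma/3$. The conditional divergence is at least $\lambda\gamma-3\lambda^2/2=\gamma^2/6$.

The median of a binomial variable is at least the integer part of its mean. So $k_s\ge\lfloor\mu\rfloor\ge2$ with probability at least $1/2$, and on this event $\gamma\ge1/5$. Summing over $s$ gives the lower bound $K/300$.

(c) For a set $I$ of participants, let $C(I)=\sum_{i\ne j\in I}\epsilon_i\epsilon_jI\{S_i=S_j\}$. Under simple randomization, $C(I)$ has mean zero and variance at most $2n^2/K$. It is therefore $o_p(n)$ when $K\to\infty$. Partition the trial at random into thirds $I_1,I_2,I_3$. Then
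\[
C(\{1,\dots,n\})=\sum_{a<b}C(I_a\cup I_b)-\sum_aC(I_a).
\]
If the conclusion of Theorem~\ref{thm:transfer}(a) held, every term on the right would be $o_p(n)$. But the left side equals $\sum_s\{2D_n(s)\}^2-n\le K-n\le-3n/4$, which is a contradiction.
\end{proof}

\end{document}
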